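\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bbK{\mathbb{K}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\calD{\mathcal{D}}
\newcommand\calL{\mathcal{L}}
\newcommand\ttA{\mathtt{A}}
\newcommand\ttC{\mathtt{C}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\wt{\mathrm{wt}}
\newcommand\one{\mathbf{1}}

\title[A short proof of Yip's Littlewood--Richardson rule]
{A short proof of Yip's Littlewood--Richardson rule for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
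Yip expressed products of Macdonald polynomials as sums over alcove walks with black and grey folds. We give a short proof of her formulas, for all reduced root systems and unequal parameters, by applying the recursion for a nonsymmetric Macdonald polynomial to a symmetric polynomial in place of the constant $1$. This produces a smaller formula, with uncoloured folds and factored weights, and the colours are recovered by adding and subtracting a constant at each fold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric Macdonald polynomials $P_\lambda(q,t)$ of a root system~\cite{M88,M03} are indexed by its dominant weights. They include Weyl characters and Hall--Littlewood polynomials as special cases. Since they form a basis of the ring of Weyl group invariants, one may ask for the coefficients in
\[
P_\mu P_\lambda=\sum_\nu c_{\mu\lambda}^\nu(q,t)P_\nu .
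\]
For Schur functions, the answer is the Littlewood--Richardson rule. Littelmann~\cite{Li94} treated Weyl characters of every type by counting paths in the dominant chamber. Schwer~\cite{Sc06} and Ram~\cite{R06} treated Hall--Littlewood polynomials by weighting positively folded galleries, or alcove walks.

Yip~\cite[Theorems 4.2 and 4.4]{Y12} gave an answer for arbitrary $q$ and $t$, together with a formula for $E_\mu P_\lambda$, where $E_\mu$ is a nonsymmetric Macdonald polynomial. Her walks have folds of two colours, which record the two stages of her proof. First $E_\mu$ is expanded in monomials by the Ram--Yip formula~\cite{RY11}, and this creates the black folds. Then a second expansion in the double affine Hecke algebra converts products of monomials and intertwining operators back into intertwining operators, and this creates the grey folds. Yamaguchi~\cite{Ya20} followed the same route for Koornwinder polynomials. In rank one, Bhattacharya and Ram~\cite{BR23} compressed Yip's sums to closed formulas by solving recursions for the operator of multiplication by $E_\mu$ on symmetric polynomials. Their paper and Yip's are the closest to this one.

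The proof given here uses neither of the two expansions. The standard recursion writes $E_\mu=L_r\cdots L_1\,\tau\,(1)$, where $\tau$ is an intertwiner of length zero and each $L_k$ is a Hecke operator plus a \emph{scalar}. These operators commute with multiplication by symmetric polynomials, so
\[
E_\mu P_\lambda=L_r\cdots L_1\,\tau\,(P_\lambda).
\]
Each $L_k$ sends a nonsymmetric Macdonald polynomial to a combination of at most two others. The two terms are a crossing and a fold, so the right side is already a sum over alcove walks.

Section~\ref{sec.alcoves} fixes notation and lists the standard facts that we quote. Section~\ref{sec.poly} proves the two-term rule and deduces from it how $P_\lambda$ is related to the $E_\mu$. Section~\ref{sec.mult} contains the main results.

\medskip
\noindent{\bf Theorem~\ref{thm.plain}.}
The products $E_\mu P_\lambda$ and $P_\mu P_\lambda$ are sums over uncoloured alcove walks in the dominant chamber. The weight of each step is a ratio of products of binomials.

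\medskip
\noindent{\bf Theorems~\ref{thm.EP} and~\ref{thm.PP}.}
Yip's formulas for $E_\mu P_\lambda$ and $P_\mu P_\lambda$ hold. More precisely, the $2^f$ colourings of a walk with $f$ folds add up to the weight of that walk in Theorem~\ref{thm.plain}.

\medskip
Section~\ref{sec.eg} works out two examples.

The ingredients of the argument are well known. The recursion is due to Knop~\cite{K97} and Sahi~\cite{S96} in type $A$ and to Cherednik~\cite{C97} in general; see also Lascoux~\cite{La01}. The commutation with symmetric polynomials is the easy half of Bernstein's description of the centre of an affine Hecke algebra~\cite{Lu89}. Proposition~\ref{prop.sym} goes back to Macdonald and Cherednik (see~\cite[\S5.7]{M03} and~\cite{C95}), and appears in this form in~\cite[\S3]{Y12}; we include a proof. The passage from $E_\mu P_\lambda$ to $P_\mu P_\lambda$ by symmetrization is Yip's. Our contribution is to run the recursion on $P_\lambda$, and to identify the resulting uncoloured formula with the coloured one. We do not know of an earlier appearance of Theorem~\ref{thm.plain}.

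\section{Alcoves, Weyl groups, and intertwining operators}\label{sec.alcoves}

\subsection{Root systems and Weyl groups}
Let $R$ be a reduced irreducible root system spanning a real vector space $V$. It has positive roots $R_+$, simple roots $\alpha_1,\dots,\alpha_n$, weight lattice $P$ and dominant weights $P^+$. The Weyl group $W_0=\langle s_1,\dots,s_n\rangle$ has longest element $w_0$. Let $\varphi$ be the root whose coroot is the highest coroot.

For $\lambda\in P^+$, put $\lambda^*=-w_0\lambda$ and $R_\lambda^+=\{\beta\in R_+\mid\langle\lambda,\beta^\vee\rangle=0\}$. Let $W_\lambda$ be the stabilizer of $\lambda$, with longest element $w_\lambda$. The shortest representatives of $W_0/W_\lambda$ form the set $W^\lambda=\{v\in W_0\mid vR_\lambda^+\subseteq R_+\}$, whose unique longest element is $v_\lambda=w_0w_\lambda$.

Let $q$ and $t_\beta$ be indeterminates, where $t_\beta$ depends only on the length of the root $\beta$. We work over $\bbK=\bbQ(q^{1/N},t_\beta^{1/2})$, where $N$ is a common denominator for the pairings of weights with coweights. Put
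\[
t_0=t_\varphi,\qquad t_i=t_{\alpha_i}\quad(1\le i\le n),\qquad \kappa_i=t_i^{-1/2}-t_i^{1/2}\quad(0\le i\le n).
\]
For a reduced expression $u=s_{j_1}\cdots s_{j_l}\in W_0$, put $t_u=t_{j_1}\cdots t_{j_l}$. For a coroot $\beta^\vee=\sum_i k_i\alpha_i^\vee$, put $t^{\hgt(\beta^\vee)}=\prod_i t_i^{k_i}$. Macdonald's product formula for the Poincar\'e polynomial~\cite[(2.4)]{M72} is
\begin{equation}\label{eq.poincare}
W_\lambda(t):=\sum_{u\in W_\lambda}t_u=\prod_{\beta\in R_\lambda^+}\frac{1-t_\beta\, t^{\hgt(\beta^\vee)}}{1-t^{\hgt(\beta^\vee)}} .
\end{equation}

\subsection{The alcove picture}
The extended affine Weyl group $W=\{x^\mu u\mid\mu\in P,\ u\in W_0\}$ acts on $V$ by $x^\mu u(\xi)=\mu+u\xi$. By a \emph{hyperplane} we mean a set
\[
H_{\beta,j}=\{\xi\in V\mid\langle\xi,\beta^\vee\rangle=j\},\qquad\beta\in R_+,\ j\in\bbZ.
\]
Its \emph{positive side} is the side where $\langle\xi,\beta^\vee\rangle>j$. Let $\ttC$ be the dominant chamber and $\ttA\subseteq\ttC$ the fundamental alcove. We speak of an element $w\in W$ as an alcove, placed at $w\ttA$. Write $\calL(v,w)$ for the set of hyperplanes separating $v$ from $w$, and $\ell(w)=|\calL(1,w)|$. The group $W$ is generated by $s_0=x^\varphi s_\varphi$, by $s_1,\dots,s_n$, and by the subgroup $\Pi$ of elements of length zero.

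An \emph{affine coroot} $\beta^\vee+jd$, with $\beta\in R$ and $j\in\bbZ$, is the function $\xi\mapsto\langle\xi,\beta^\vee\rangle+j$. The group $W$ permutes these functions. Put $\alpha_0^\vee=-\varphi^\vee+d$ and
\[
y(\beta^\vee+jd)=q^j\big/t^{\hgt(\beta^\vee)} .
\]
To a hyperplane $H=H_{\beta,j}$ attach $t_H=t_\beta$, $y_H=q^jt^{\hgt(\beta^\vee)}\ne1$, and
\[
b_H=t_H^{1/2}\,\frac{1-t_H^{-1}y_H}{1-y_H},\qquad
e_H=t_H^{-1/2}\,\frac{1-t_Hy_H}{1-y_H}.
\]
Writing $t=t_H$, $y=y_H$ and $\kappa=t^{-1/2}-t^{1/2}$, and clearing denominators, we find for either sign $\epsilon=\pm1$ that
\begin{equation}\label{eq.be}
e_H=t^{\epsilon/2}+\frac{\kappa\,y^{(1-\epsilon)/2}}{1-y},\qquad
b_H=t^{\epsilon/2}-\frac{\kappa\,y^{(1+\epsilon)/2}}{1-y},\qquad
b_H+e_H=t^{1/2}+t^{-1/2}.
\end{equation}

For $0\le i\le n$, the \emph{$i$-wall} of $w$ is the hyperplane $H$ separating $w$ from $ws_i$. It is the zero set of $w\alpha_i^\vee$, and this function is positive on $w\ttA$. Hence $t_H=t_i$, and
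\begin{equation}\label{eq.side}
y(w\alpha_i^\vee)=
\begin{cases}y_H&\text{if $w$ is on the negative side of $H$,}\\
y_H^{-1}&\text{if $w$ is on the positive side of $H$.}\end{cases}
\end{equation}

\subsubsection{Dominant alcoves}
Let $\calD=\{w\in W\mid w\ttA\subseteq\ttC\}$. If $m_\mu$ is the shortest element of $x^\mu W_0$, then $\mu\mapsto m_\mu^{-1}$ is a bijection $P\to\calD$, with inverse $\varpi(w)=w^{-1}(0)$. For $w\in\calD$ with $i$-wall $H=H_{\beta,j}$, exactly one of the following holds.
\begin{enumerate}
\item[(D1)] $j\ge1$ and $w$ is on the negative side of $H$. Then $ws_i\in\calD$ and $\ell(ws_i)=\ell(w)+1$.
\item[(D2)] $j\ge1$ and $w$ is on the positive side of $H$. Then $ws_i\in\calD$ and $\ell(ws_i)=\ell(w)-1$.
\item[(D3)] $j=0$. Then $H$ is a wall of $\ttC$, so $\beta=\alpha_m$ is simple and $w$ is on the positive side. Here $ws_i=s_mw\notin\calD$ and $\ell(ws_i)=\ell(w)+1$. Also $y_H=t_H$, so $b_H=0$.
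\end{enumerate}

Let $\lambda\in P^+$, $\nu=\lambda^*$ and $\calD_\nu=\calD\cap x^\nu W_0$. A hyperplane separating two alcoves of $x^\nu W_0$ passes through $\nu$. The alcove $x^\nu u$ is on the positive side of $H_{\beta,\langle\nu,\beta^\vee\rangle}$ exactly when $u^{-1}\beta\in R_+$. In particular, it is dominant exactly when $u^{-1}R_\nu^+\subseteq R_+$. Now $v_\lambda^{-1}=w_\lambda w_0$ maps $R_\nu^+$ onto $R_\lambda^+$ and makes all other positive roots negative. So $x^\nu v_\lambda v^{-1}$ is dominant exactly when $v\in W^\lambda$. Since $\varpi(x^\nu v_\lambda)=\lambda$, we obtain
\begin{equation}\label{eq.coset}
\begin{gathered}
m_\lambda^{-1}=x^\nu v_\lambda,\qquad \calD_\nu=\{(vm_\lambda)^{-1}\mid v\in W^\lambda\},\\
\calL(x^\nu w_0,m_\lambda^{-1})=\{H_{\beta,0}\mid\beta\in R_\nu^+\}.
\end{gathered}
\end{equation}
Every $w\in\calD$ lies in $\calD_\nu$ for the dominant weight $\nu=w(0)$. Define
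\[
b(w)=\prod_{H\in\calL(w,\,x^\nu)}b_H,\qquad e(w)=\prod_{H\in\calL(x^\nu w_0,\,w)}e_H .
\]

\subsection{Hecke operators and intertwiners}
Let $\bbK[X]$ be the group algebra of $P$, with basis $\{X^\mu\}$. For $1\le i\le n$, the Demazure--Lusztig operator on $\bbK[X]$ is
\begin{equation}\label{eq.DL}
T_i=t_i^{1/2}+t_i^{-1/2}\,\frac{1-t_iX^{\alpha_i}}{1-X^{\alpha_i}}\,(s_i-1).
\end{equation}
These operators are invertible and satisfy the braid relations, so $T_u$ is defined for $u\in W_0$. Put
\[
T_0=(X^\varphi T_{s_\varphi})^{-1},\qquad
\tau_\pi=X^\omega T_u\ \ \text{for }\pi=x^\omega u\in\Pi,\qquad
\one_0=t_{w_0}^{-1/2}\sum_{u\in W_0}t_u^{1/2}T_u,
\]
and
\[
U_i=T_i-t_i^{1/2}\qquad(0\le i\le n).
\]
In~\cite{RY11,Y12} our $s_0$, $T_0$ and $\tau$ are written $s_0^\vee$, $T_0^\vee$ and $\tau^\vee$.

We quote the following facts about the polynomial representation of the double affine Hecke algebra. See~\cite{C97} and~\cite[\S\S5.5, 5.10]{M03}, and~\cite[\S\S2--3]{RY11} for the present conventions.
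\begin{enumerate}
\item[(H1)] $U_i^2=-(t_i^{1/2}+t_i^{-1/2})U_i$ for $0\le i\le n$, and $U_i\one_0=\one_0U_i=0$ for $1\le i\le n$.
\item[(H2)] There are commuting operators $Y^a$, indexed by the affine coroots, with $Y^{-a}1=y(a)$ and with each $1-Y^{-a}$ invertible. The $\tau_\pi$ and the operators
\[
\tau_{s_i}=T_i+\kappa_i\,(1-Y^{-\alpha_i^\vee})^{-1}\qquad(0\le i\le n)
\]
extend to a family $(\tau_w)_{w\in W}$ such that $\tau_wY^a=Y^{wa}\tau_w$, and $\tau_{vw}=\tau_v\tau_w$ whenever $\ell(vw)=\ell(v)+\ell(w)$.
\item[(H3)] The polynomials $\tau_{m_\mu}1$, for $\mu\in P$, form a basis of $\bbK[X]$.
\end{enumerate}
Apart from elementary properties of Weyl groups, these facts and~\eqref{eq.poincare} are all that the proofs use.

\begin{lemma}\label{lem.commute}
Multiplication by $f\in\bbK[X]^{W_0}$ commutes with $U_0,\dots,U_n$, with every $\tau_\pi$, and with $\one_0$.
\end{lemma}
\begin{proof}
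It commutes with $T_1,\dots,T_n$ by~\eqref{eq.DL}, and with every $X^\mu$. The listed operators are built from these and their inverses.
\end{proof}

\subsection{Alcove walks}\label{sec.walks}
Let $\mu\in P$, and fix a reduced expression
\begin{equation}\label{eq.word}
m_\mu^{-1}=\pi s_{i_1}\cdots s_{i_r},\qquad\pi\in\Pi .
\end{equation}
A \emph{walk} of type~\eqref{eq.word} beginning at $w$ is a sequence of alcoves $h=(h_0,\dots,h_r)$ with $h_0=w\pi$ and $h_k\in\{h_{k-1}s_{i_k},\,h_{k-1}\}$. Step $k$ is a \emph{crossing} in the first case and a \emph{fold} in the second. Its \emph{active hyperplane} $H_k$ is the $i_k$-wall of $h_k$. The step is \emph{positive} or \emph{negative} according to the side of $H_k$ on which $h_k$ lies.

For $\lambda\in P^+$, let $\Gamma(\mu,\lambda)$ be the set of walks of type~\eqref{eq.word} that begin at $(vm_\lambda)^{-1}$ for some $v\in W^\lambda$ and have every $h_k$ in $\calD$. For such a walk, beginning at $w$, put
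\[
b(h)=b(w),\qquad e(h)=e(h_r),\qquad\varpi(h)=\varpi(h_r),\qquad\wt(h)=h_r(0).
\]

The \emph{straight walk} begins at $1$ and has no folds. Let $B_1,\dots,B_r$ be its active hyperplanes. They are the hyperplanes separating $1$ from $m_\mu^{-1}$, so none contains $0$ and the walk stays in $\calD$. Each step increases the length, so it is a positive crossing by (D1)--(D3). Put
\begin{equation}\label{eq.z}
z_k=y_{B_k}=y(\pi s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee).
\end{equation}

\section{Macdonald polynomials}\label{sec.poly}

\subsection{Nonsymmetric Macdonald polynomials}
\begin{defn}
For $\mu\in P$, the \emph{nonsymmetric Macdonald polynomial} is $E_\mu=\tau_{m_\mu}1$. For $w\in\calD$ we write $E[w]=E_{\varpi(w)}=\tau_{w^{-1}}1$.
\end{defn}

This is the normalization of~\cite{Y12}. By (H2),
\begin{equation}\label{eq.pi}
\tau_{\pi^{-1}}E[w]=E[w\pi]\qquad(\pi\in\Pi).
\end{equation}
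The two-term rule is the following.

\begin{lemma}\label{lem.two}
Let $w\in\calD$ and $0\le i\le n$, and let $H$ be the $i$-wall of $w$. Then
\[
U_iE[w]=\begin{cases}
E[ws_i]-e_HE[w]&\text{in case {\rm(D1)},}\\
b_He_HE[ws_i]-b_HE[w]&\text{in case {\rm(D2)},}\\
0&\text{in case {\rm(D3)}.}
\end{cases}
\]
\end{lemma}
\begin{proof}
By (H2), $Y^{-\alpha_i^\vee}E[w]=\tau_{w^{-1}}Y^{-w\alpha_i^\vee}1=y(w\alpha_i^\vee)E[w]$. By~\eqref{eq.side} and~\eqref{eq.be}, the operator $\tau_{s_i}$ therefore acts on $E[w]$ as $U_i+e_H$ if $w$ is on the negative side of $H$, and as $U_i+b_H$ otherwise.

In case (D1), lengths add in $s_iw^{-1}$, so $(U_i+e_H)E[w]=\tau_{s_i}E[w]=E[ws_i]$.

In case (D2), the alcove $v=ws_i$ is in case (D1), so $E[w]=(U_i+e_H)E[v]$. By (H1) and~\eqref{eq.be} we have $U_i(U_i+e_H)=-b_HU_i$. Hence
\[
U_iE[w]=-b_HU_iE[v]=-b_H\big(E[w]-e_HE[v]\big).
\]

In case (D3), $b_H=0$, and lengths add on both sides of $s_iw^{-1}=w^{-1}s_m$. So $U_iE[w]=\tau_{s_i}E[w]=\tau_{w^{-1}}\tau_{s_m}1$. This vanishes, because $\tau_{s_m}1=t_m^{1/2}+\kappa_m/(1-t_m^{-1})=0$.
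\end{proof}

Applying~\eqref{eq.pi} and case (D1) along the straight walk gives the usual recursion
\begin{equation}\label{eq.rec}
E_\mu=(U_{i_r}+e_{B_r})\cdots(U_{i_1}+e_{B_1})\,\tau_{\pi^{-1}}\,1 .
\end{equation}

\subsection{Symmetric Macdonald polynomials}
\begin{defn}
For $\lambda\in P^+$, the \emph{symmetric Macdonald polynomial} is
\[
P_\lambda=\frac{1}{t_{w_\lambda}^{-1/2}W_\lambda(t)}\,\one_0E_\lambda .
\]
\end{defn}

This is the monic normalization, as in~\cite{Y12}. By (H1), $U_iP_\lambda=0$ for $1\le i\le n$, so $P_\lambda$ is $W_0$-invariant by~\eqref{eq.DL}.

\begin{prop}\label{prop.sym}
Let $\lambda\in P^+$ and $\nu=\lambda^*$. Then
\begin{enumerate}
\item[(a)] $\one_0E[w]=e(w)P_\lambda$ for every $w\in\calD_\nu$;
\item[(b)] $P_\lambda=\sum_{w\in\calD_\nu}b(w)E[w]$.
\end{enumerate}
\end{prop}
\begin{proof}
Call $w\to w'=ws_i$ an \emph{edge} if $w\in\calD_\nu$, $1\le i\le n$, and $w$ is on the negative side of its $i$-wall $H$. Then $w'\in\calD_\nu$, and
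\[
e(w')=e_H\,e(w),\qquad b(w)=b_H\,b(w').
\]
Every $w=x^\nu u\in\calD_\nu$ is joined to $x^\nu$ by a chain of edges, because $w\to ws_i$ is an edge whenever $\ell(us_i)<\ell(u)$.

(a) Since $\one_0U_i=0$, Lemma~\ref{lem.two} gives $\one_0E[w']=e_H\one_0E[w]$ on each edge. So $\one_0E[w]/e(w)$ is the same for all $w\in\calD_\nu$. By~\eqref{eq.coset} and~\eqref{eq.poincare},
\[
e(m_\lambda^{-1})=t_{w_\nu}^{-1/2}W_\nu(t)=t_{w_\lambda}^{-1/2}W_\lambda(t),
\]
where the last equality holds because $-w_0$ preserves root lengths. The common value is therefore $P_\lambda$.

(b) By Lemma~\ref{lem.two}, the span of the $E[w]$ with $w\in\calD_\nu$ is stable under $T_1,\dots,T_n$. So $P_\lambda=\sum_{w\in\calD_\nu}c(w)E[w]$ for some scalars $c(w)$. On an edge, the coefficient of $E[w']$ in $U_iP_\lambda=0$ is $c(w)-b_Hc(w')$. Hence $c(w)=b(w)c(x^\nu)$, and it remains to show that $c(x^\nu)=1$.

If $s_i\in W_\lambda$, then $m_\lambda^{-1}s_i\notin\calD$ by~\eqref{eq.coset}, so $T_iE_\lambda=t_i^{1/2}E_\lambda$ by case (D3). Factoring $W_0=W^\lambda W_\lambda$ in the definition of $\one_0$ gives
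\[
P_\lambda=t_{v_\lambda}^{-1/2}\sum_{v\in W^\lambda}t_v^{1/2}\,T_vE[m_\lambda^{-1}].
\]
Each factor of $T_v$ moves an alcove across at most one wall, and $x^\nu=m_\lambda^{-1}v_\lambda^{-1}$ is $\ell(v_\lambda)$ walls away from $m_\lambda^{-1}$. So $E[x^\nu]$ arises only from $v=v_\lambda$, with a crossing at every step. These crossings are positive, since $x^\nu$ is on the positive side of every hyperplane through $\nu$. Each has coefficient $1$, so $c(x^\nu)=1$.
\end{proof}

\section{Multiplication formulas}\label{sec.mult}

Throughout this section, $\mu\in P$ and $\lambda\in P^+$, and the reduced expression~\eqref{eq.word} is fixed.

\subsection{Uncoloured formulas}
For $h\in\Gamma(\mu,\lambda)$, give step $k$ the weight
\begin{equation}\label{eq.a}
a_k(h)=\begin{cases}
1&\text{for a positive crossing,}\\
b_{H_k}e_{H_k}&\text{for a negative crossing,}\\
e_{B_k}-b_{H_k}&\text{for a positive fold,}\\
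e_{B_k}-e_{H_k}&\text{for a negative fold.}
\end{cases}
\end{equation}
The fold weights factor. With $y=y_{H_k}$, equation~\eqref{eq.be} gives
\[
e_{B_k}-b_{H_k}=\frac{\kappa_{i_k}(1-z_ky)}{(1-z_k)(1-y)},\qquad
e_{B_k}-e_{H_k}=\frac{\kappa_{i_k}(z_k-y)}{(1-z_k)(1-y)} .
\]

\begin{theorem}\label{thm.plain}
We have
\begin{equation}\label{eq.EP}
E_\mu P_\lambda=\sum_{h\in\Gamma(\mu,\lambda)}b(h)\prod_{k=1}^ra_k(h)\;E_{\varpi(h)} .
\end{equation}
If $\mu$ is dominant, then
\begin{equation}\label{eq.PP}
P_\mu P_\lambda=\frac1{t_{w_\mu}^{-1/2}W_\mu(t)}\sum_{h\in\Gamma(\mu,\lambda)}b(h)\,e(h)\prod_{k=1}^ra_k(h)\;P_{-w_0\wt(h)} .
\end{equation}
\end{theorem}
\begin{proof}
Multiply~\eqref{eq.rec} by $P_\lambda$. Lemma~\ref{lem.commute}, Proposition~\ref{prop.sym}(b) and~\eqref{eq.pi} give
\begin{align*}
E_\mu P_\lambda&=(U_{i_r}+e_{B_r})\cdots(U_{i_1}+e_{B_1})\,\tau_{\pi^{-1}}P_\lambda\\
&=\sum_{w\in\calD_{\lambda^*}}b(w)\,(U_{i_r}+e_{B_r})\cdots(U_{i_1}+e_{B_1})\,E[w\pi].
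\end{align*}
By Lemma~\ref{lem.two}, the $k$th operator sends $E[h_{k-1}]$ to the sum of the terms $a_k(h)E[h_k]$ over the dominant alcoves $h_k\in\{h_{k-1}s_{i_k},h_{k-1}\}$. In case (D3) only the fold is available, and its coefficient $e_{B_k}$ agrees with~\eqref{eq.a} because $b_{H_k}=0$. This proves~\eqref{eq.EP}.

Now apply $\one_0$ to~\eqref{eq.EP}. By Lemma~\ref{lem.commute}, the left side becomes
\[
(\one_0E_\mu)P_\lambda=t_{w_\mu}^{-1/2}W_\mu(t)P_\mu P_\lambda .
\]
On the right side, $\one_0E_{\varpi(h)}=e(h)P_{-w_0\wt(h)}$ by Proposition~\ref{prop.sym}(a). This proves~\eqref{eq.PP}.
\end{proof}

\subsection{Littlewood--Richardson formulas}
We now recall Yip's weights. Let $\Gamma_2(\mu,\lambda)$ be the set of walks in $\Gamma(\mu,\lambda)$ with each fold coloured black or grey. For $h\in\Gamma_2(\mu,\lambda)$, let $p(h)$ be the unique walk of type~\eqref{eq.word} that folds exactly at the black folds of $h$ and ends at $1$. It need not stay in $\calD$. Let $\epsilon_k(h)=\pm1$ be the sign of step $k$ of $p(h)$, and let $g(h)$ be the number of negative grey folds of $h$.

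With $t=t_{i_k}$, $\kappa=\kappa_{i_k}$, $y=y_{H_k}$ and $\epsilon=\epsilon_k(h)$, put
\[
c_k(h)=\begin{cases}
1&\text{for a positive crossing,}\\[4pt]
\dfrac{(1-t^{-1}y)(1-ty)}{(1-y)^2}&\text{for a negative crossing,}\\[10pt]
t^{\epsilon/2}&\text{for a grey fold on a wall of $\ttC$,}\\[4pt]
\dfrac{\kappa\,y^{(1-\epsilon)/2}}{1-y}&\text{for a negative grey fold,}\\[10pt]
\dfrac{\kappa\,y^{(1+\epsilon)/2}}{1-y}&\text{for a positive grey fold not on a wall of $\ttC$,}\\[10pt]
\dfrac{\kappa\,z_k^{(1-\epsilon)/2}}{1-z_k}&\text{for a black fold.}
\end{cases}
\]

\begin{theorem}[{\cite[Theorem 4.2]{Y12}}]\label{thm.EP}
For $\mu\in P$ and $\lambda\in P^+$,
\[
E_\mu P_\lambda=\sum_{h\in\Gamma_2(\mu,\lambda)}(-1)^{g(h)}\,b(h)\prod_{k=1}^rc_k(h)\;E_{\varpi(h)} .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.4]{Y12}}]\label{thm.PP}
For $\mu,\lambda\in P^+$,
\[
P_\mu P_\lambda=\frac1{t_{w_\mu}^{-1/2}W_\mu(t)}\sum_{h\in\Gamma_2(\mu,\lambda)}(-1)^{g(h)}\,b(h)\,e(h)\prod_{k=1}^rc_k(h)\;P_{-w_0\wt(h)} .
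\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm.EP} and~\ref{thm.PP}]
The quantities $b(h)$, $e(h)$, $\varpi(h)$ and $\wt(h)$ do not involve the colours. By Theorem~\ref{thm.plain}, it suffices to fix an uncoloured walk and show that the sum of $(-1)^{g(h)}\prod_kc_k(h)$ over its colourings is $\prod_ka_k(h)$.

A crossing has $c_k=a_k$. Attach each minus sign to its negative grey fold. By~\eqref{eq.be}, the signed weights of the folds are then as follows.
\[
\begin{array}{l|cc}
&\text{black}&\text{grey}\\ \hline
\rule{0pt}{14pt}\text{positive fold}&e_{B_k}-t^{\epsilon/2}&t^{\epsilon/2}-b_{H_k}\\
\text{negative fold}&e_{B_k}-t^{\epsilon/2}&t^{\epsilon/2}-e_{H_k}
\end{array}
\]
The first row includes folds on a wall of $\ttC$, where $b_{H_k}=0$. For either value of $\epsilon$, each row adds up to $a_k$.

The sign $\epsilon_k(h)$ is determined by the alcove where step $k$ of $p(h)$ ends. Since $p(h)$ ends at $1$, that alcove is the product $s_{i_r}\cdots s_{i_{k+1}}$ with the factors of the black folds omitted. So $\epsilon_k(h)$ depends only on the colours of the steps \emph{after} step $k$.

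Now sum over the colour of the first fold, say at step $k$, with the other colours fixed. This colour affects neither $\epsilon_k(h)$ nor the weight of any other step. The sum therefore replaces the weight of step $k$ by $a_k$, which involves no colours. Repeat with the second fold, then the third, and so on. The result is $\prod_ka_k(h)$.
\end{proof}

\begin{remark}
We record how the notation matches~\cite{Y12}.
\begin{enumerate}
\item Our $y(a)$, $b(h)$ and $e(h)$ are Yip's $q^{\mathrm{sh}(-a)}t^{\hgt(-a)}$, $b_h$ and $e_h$. We label every hyperplane through $0$ by a negative coroot, which is the convention needed for her $e_h$.
\item Our $z_k$ is $y(b_k^\vee)$ in her notation. In the arXiv text of her Theorem 4.2, the coroot $b_k^\vee$ is printed without the leading factor $\pi$ of~\eqref{eq.z}. The factor is needed, and her Example 5.1 uses it.
\item Yip allows any lattice between the root lattice and $P$. This is the case of the theorems above in which $\mu$ and $\lambda$ belong to that lattice. The identities hold over $\bbK$, so they also hold at all values of the parameters for which their terms are defined.
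\end{enumerate}
\end{remark}

\section{Examples}\label{sec.eg}

\subsection{Type $\mathfrak{sl}_2$}
Let $\omega$ be the fundamental weight, and write $j$ for the hyperplane $\{j\omega\}$. Then
\[
b_j=t^{1/2}\frac{1-q^j}{1-q^jt},\qquad e_j=t^{-1/2}\frac{1-q^jt^2}{1-q^jt}.
\]

\begin{example}
Take $\mu=3\omega$ and $\lambda=k\omega$ with $k\ge3$. Then $m_\mu^{-1}=\pi s_1s_0$, and the straight walk crosses the hyperplanes $1$ and $2$. The $18$ coloured walks of~\cite[Example 5.1]{Y12} become eight uncoloured walks.
\[
\begin{array}{c|l|l|c}
\text{start}&\text{steps}&b(h)\,a_1(h)\,a_2(h)&\varpi(h)\\ \hline
x^{k\omega}&\text{cross, cross}&1&(k+3)\omega\\
&\text{cross, fold}&e_2-e_{k+2}&-(k+1)\omega\\
&\text{fold, cross}&(e_1-e_{k+1})\,b_ke_k&-(k-1)\omega\\
&\text{fold, fold}&(e_1-e_{k+1})(e_2-b_k)&(k+1)\omega\\ \hline
x^{k\omega}s_1&\text{cross, cross}&b_k\,b_{k-1}e_{k-1}\,b_{k-2}e_{k-2}&-(k-3)\omega\\
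&\text{cross, fold}&b_k\,b_{k-1}e_{k-1}\,(e_2-b_{k-2})&(k-1)\omega\\
&\text{fold, cross}&b_k\,(e_1-b_{k-1})&(k+1)\omega\\
&\text{fold, fold}&b_k\,(e_1-b_{k-1})(e_2-e_k)&-(k-1)\omega
\end{array}
\]
For instance, the coefficient of $E_{-(k+1)\omega}$ in $E_{3\omega}P_{k\omega}$ is the single term
\[
e_2-e_{k+2}=t^{1/2}q^2\,\frac{(1-t)(1-q^k)}{(1-q^2t)(1-q^{k+2}t)},
\]
which Yip obtains as the sum of a black term and a grey term. \hfill$\diamond$
\end{example}

\subsection{Type $\mathfrak{sl}_3$}
Here we write $b_y$ and $e_y$ for $b_H$ and $e_H$ when $y_H=y$.

\begin{example}
Take $\mu=\varphi=\omega_1+\omega_2$ and the singular weight $\lambda=\omega_1$. Then $m_\mu=s_0$ and $z_1=qt^2$. There are five walks, and the last one folds on a wall of $\ttC$.
\[
\begin{array}{l|c|l|l}
\text{start}&H_1&\text{step}&\text{term of~\eqref{eq.PP}}\\ \hline
x^{\omega_2}&H_{\varphi,2}&\text{cross}&P_{2\omega_1+\omega_2}\\
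x^{\omega_2}&H_{\varphi,2}&\text{fold}&(e_{qt^2}-e_{q^2t^2})\,e_te_{qt}e_{qt^2}\,P_{\omega_1}\\
x^{\omega_2}s_2&H_{\alpha_1,1}&\text{cross}&b_{qt}\,e_t\,P_{2\omega_2}\\
x^{\omega_2}s_2&H_{\alpha_1,1}&\text{fold}&b_{qt}\,(e_{qt^2}-e_{qt})\,e_te_{qt^2}\,P_{\omega_1}\\
x^{\omega_2}s_2s_1&H_{\alpha_2,0}&\text{fold}&b_{qt}b_{qt^2}\,e_{qt^2}\,e_t\,P_{\omega_1}
\end{array}
\]
Adding the terms gives
\[
P_\varphi P_{\omega_1}=P_{2\omega_1+\omega_2}+\frac{(1+t)(1-q)}{1-qt}P_{2\omega_2}
+\frac{(1+t)(1-q)(1-q^2t)(1-qt^3)}{(1-qt)(1-qt^2)(1-q^2t^2)}P_{\omega_1},
\]
in agreement with Macdonald's Pieri rule~\cite[VI (6.24)]{M95}. \hfill$\diamond$
\end{example}

\end{document}
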